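\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{forest}
\usepackage{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

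\title{Tiered trees and the super nabla operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express $\Theta_{e_{\alpha_1}}\cdots\Theta_{e_{\alpha_r}}\nabla e_m|_{t=1}$, for any number of Theta operators, as an inversion enumerator of tiered trees. The case $m=1$ is the Theta tree conjecture of D'Adderio, Iraci, Le Borgne, Romero and Vanden Wyngaerd. We also prove their symmetric Theta conjecture, which describes the super nabla $\nabla_*e_n$ at $t=1$. We then show that this second formula has no positive lift to two parameters: for every $n\geq 12$, the monomial expansion of $\nabla_*e_n$ has a negative coefficient. In particular $\nabla_*e_n$ is not Schur positive.
\end{abstract}

\section*{Introduction}

The shuffle theorem of Carlsson and Mellit \cite{CM} writes $\nabla e_n$ as a sum over labelled Dyck paths, weighted by two statistics. Much later work asks how far this picture survives when further operators are applied. The Theta operators $\Theta_f$ of D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV} are a natural test, since one of them turns the symmetric function of the shuffle theorem into that of the Delta conjecture.

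Products of two Theta operators are now well understood. Iraci, Nadeau and Vanden Wyngaerd \cite{INV} expanded $\Theta_{e_k}\Theta_{e_l}\nabla e_m$ at $t=0$ in terms of segmented Smirnov words. A formula at $q=1$ was proved in \cite{DIIP}. One with both parameters was proposed by Interdonato and Iraci \cite{II} and proved by Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ}.

For three or more operators much less is known. Write $\Theta_{e_\alpha}=\Theta_{e_{\alpha_1}}\cdots\Theta_{e_{\alpha_r}}$. In \cite{DILRV}, D'Adderio, Iraci, Le Borgne, Romero and Vanden Wyngaerd stated two conjectures in terms of the tiered trees of \cite{DGGS}:
\begin{align}
\Theta_{e_\alpha}e_1\big|_{t=1}&\overset{?}{=}\sum_{T\in\TT(1,\alpha)}q^{\inv(T)}x^T,\label{eq:tree-conj}\\
\Xi e_\alpha\big|_{t=1}&\overset{?}{=}\sum_{T\in\ST(\alpha)}q^{\inv(T)}x^T.\label{eq:sym-conj}
\end{align}
The trees are defined in Section~\ref{sec:defs} and the operator $\Xi$ in Section~\ref{sec:algebra}. These are the \emph{Theta tree conjecture} and the \emph{symmetric Theta conjecture}. The case of distinct labels of \eqref{eq:tree-conj} is treated in \cite{DILRV}. Iraci and Romero expanded $\Xi e_\alpha|_{t=1}$ in terms of lattice paths \cite{IR1} and proved \eqref{eq:sym-conj} at $q=0$ \cite{IR2}. To our knowledge both conjectures have remained open in general.

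The functions $\Xi e_\alpha$ are the coefficients of a single object. The \emph{super nabla} operator of Bergeron, Haglund, Iraci and Romero \cite{BHIR} sends the modified Macdonald polynomial $\Ht_\mu[X]$ to $\Ht_\mu[X]\Ht_\mu[Y]$, and
\[
\nabla_*e_n=\sum_{|\alpha|=n}y^\alpha\,\Xi e_\alpha .
\]
Its hook Schur coefficients in $Y$ are the symmetric functions of the shuffle and Delta theorems. It is Schur positive in both alphabets for small $n$, and has been expected to be so for all $n$ \cite{BHIR}. A second statistic in \eqref{eq:sym-conj} would give a common generalization of those theorems.
\medskip

We settle both conjectures and the positivity question. Our first main result, Theorem~\ref{thm:main}, proves \eqref{eq:sym-conj}, together with the following extension of \eqref{eq:tree-conj} to all $m\geq1$:
\[
\Theta_{e_\alpha}\nabla e_m\big|_{t=1}=\sum_{T\in\TT(m,\alpha)}q^{\inv(T)}x^T .
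\]
Our second main result, Theorem~\ref{thm:negative}, shows that $\nabla_*e_n$ is not even monomial positive once $n\geq12$. For instance,
\[
\big[x_1^4x_2^4x_3^4\,y_1^4y_2^4y_3^4\big]\ \nabla_*e_{12}\big|_{t=0}=-q+O(q^2).
\]
So the second statistic does not exist, on tiered trees or on any other family of objects.

One step of the first proof, Lemma~\ref{lem:insertion}, follows the insertion argument of \cite{INV}. There, Smirnov words are cut into segments so that all copies of the maximal letter can be inserted at once, and the resulting recursion is matched with the action of $h_j^\perp$. Here we cut a tree all the way into its vertices. The maximal label can then be inserted in one step, and the $h_j^\perp$ recursion identifies the enumerator of the pieces. Trees are recovered as a quotient of two such enumerators. This last step adapts the Mallows--Riordan formula \cite{MR,GW}, and it is close to the tree enumerations for noncommutative Hilbert schemes in \cite{Rei,ER}. The multiplicativity of Macdonald eigenoperators at $t=1$ is also the starting point of \cite{IR1,BHIR}. For the second result we return to $t=0$ where, as in \cite{INV}, a single integer governs the computation.

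Section~\ref{sec:defs} introduces the trees, Section~\ref{sec:algebra} derives the algebraic recursion, and Section~\ref{sec:expansion} proves Theorem~\ref{thm:main}. Section~\ref{sec:t0} treats $t=0$, and Section~\ref{sec:special} discusses special cases.

\section{Combinatorial definitions}\label{sec:defs}

We write $\N=\{0,1,2,\dots\}$ and $\mathbb Z_+=\{1,2,\dots\}$. Throughout, $\alpha=(\alpha_1,\alpha_2,\dots)$ is a weak composition with sum $|\alpha|$.

\begin{definition}
A \emph{type} is a pair $\tau=(i,a)\in\N\times\mathbb Z_+$, with \emph{level} $i$ and \emph{label} $a$. Two types $(i,a)$ and $(j,b)$ are \emph{compatible} if
\[
(i-j)(a-b)>0\qquad\text{or}\qquad i=j=0 .
\]
We order the types totally by setting $(j,b)\prec(i,a)$ if $b<a$, or if $b=a$ and $j>i$.
\end{definition}

We use two further symbols, for roots only. The symbol $\circ$ is compatible exactly with the types of level $0$, and the symbol $\ast$ is compatible with every type. For a type or symbol $\rho$, let $C(\rho)$ be the set of types compatible with $\rho$.

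\begin{definition}
A \emph{tiered tree} is a finite rooted tree, up to isomorphism, whose non-root vertices carry types and whose root carries a type or a symbol, such that
\begin{enumerate}
\item adjacent vertices are compatible;
\item the children of any vertex have distinct types.
\end{enumerate}
An \emph{inversion} is a pair $(v,v')$ of non-root vertices such that $v'$ is a descendant of $v$, the vertex $v'$ is compatible with the parent of $v$, and the type of $v'$ strictly precedes the type of $v$. We write $\inv(T)$ for the number of inversions, and $x^T$ for the product of the $x_a$ over the labels $a$ of the non-root vertices.
\end{definition}

Let $\TT(m,\alpha)$ be the set of tiered trees with root $\circ$, with $m$ vertices of level $0$, and with $\alpha_i$ vertices of level $i$ for each $i\geq1$. Let $\ST(\alpha)$ be the set of tiered trees with root $\ast$, with no vertex of level $0$, and with $\alpha_i$ vertices of level $i$.

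\begin{remark}
In a tree of $\TT(1,\alpha)$, the root has a single child, which takes part in no inversion. Deleting $\circ$ leaves a rooted tiered tree as in \cite{DILRV}, whose root is alone at level $0$. In the symmetric conjecture the root has level $0$ and label $0$, so it behaves like $\ast$. Our proofs work for any total order in place of $\prec$, so the tie-breaking convention plays no role.
\end{remark}

\begin{example}\label{ex:trees}
Three trees in $\TT(2,(1))$ have labels $1,1,2$:
\begin{center}
\begin{forest}
[$\circ$ [{$(0,1)$} [{$(0,1)$}] [{$(1,2)$}]]]
\end{forest}
\qquad
\begin{forest}
[$\circ$ [{$(0,1)$} [{$(0,1)$} [{$(1,2)$}]]]]
\end{forest}
\qquad
\begin{forest}
[$\circ$ [{$(0,1)$} [{$(1,2)$} [{$(0,1)$}]]]]
\end{forest}
\end{center}
Only the third has an inversion, formed by its last two vertices. The enumerator is $2+q$. This agrees at $t=1$ with the coefficient $1+q+t$ of $x_1^2x_2$ in $\Theta_{e_1}\nabla e_2$.
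\end{example}

Forgetting the root and the edges of a tree leaves the following object.

\begin{definition}
A \emph{stock} is a finite multiset $d$ of types. We write $d_\tau$ for the multiplicity of $\tau$ and $|d|$ for the size. Let $\comp(d)$ be the number of compatible unordered pairs of members of $d$, where copies of a type count as different members. The \emph{weight} of $d$ is
\[
\wt(d)=\frac{q^{\comp(d)}}{\prod_\tau[d_\tau]_q!}.
\]
The stock has \emph{content} $(\kappa,\beta)$ if it has $\kappa_i$ members of level $i$ for each $i\geq0$, and $\beta_a$ members of label $a$ for each $a\geq1$.
\end{definition}

\section{Algebraic recursion}\label{sec:algebra}

We use the notation of \cite{Hag,Mac}, with plethystic brackets and alphabets $X=x_1+x_2+\cdots$ and $Y=y_1+y_2+\cdots$. Put $M=(1-q)(1-t)$. If $a,l,a',l'$ denote the arm, leg, coarm and coleg of a cell of the partition $\mu$, set
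\begin{gather*}
B_\mu=\sum q^{a'}t^{l'},\qquad T_\mu=\prod q^{a'}t^{l'},\qquad w_\mu=\prod(q^a-t^{l+1})(t^l-q^{a+1}),\\
\Pi_\mu=\prod_{(a',l')\neq(0,0)}(1-q^{a'}t^{l'}).
\end{gather*}
The operators $\Delta_{e_1}$, $\nabla$ and $\bPi$ multiply $\Ht_\mu$ by $B_\mu$, $T_\mu$ and $\Pi_\mu$ respectively. On symmetric functions $g$ without constant term, one defines
\[
\Theta_fg=\bPi\big(f[X/M]\,\bPi^{-1}g\big),\qquad \Xi g=M\Delta_{e_1}\bPi\big(g[X/M]\big).
\]
Operators act on $X$ unless we say otherwise.

We need four standard facts \cite{GH,GHT,Hag}. For $n\geq1$,
\begin{gather}
e_n[XY/M]=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu},\label{eq:cauchy}\\
e_n=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\Ht_\mu,\qquad h_n[X/M]=\sum_{\mu\vdash n}\frac{T_\mu}{w_\mu}\Ht_\mu.\label{eq:expansions}
\end{gather}
The operator $D=1-M\Delta_{e_1}$ is given by
\begin{equation}\label{eq:D}
Df=[u^0]\ f[X+M/u]\sum_{k\geq0}(-u)^ke_k[X].
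\end{equation}
Finally, $\Ht_\mu$ has coefficients in $\mathbb Z[q,t]$, and
\begin{equation}\label{eq:t=1}
\Ht_\mu\big|_{t=1}=\prod_iH_{\mu_i},\qquad H_n\coloneqq(q;q)_n\,h_n\Big[\frac{X}{1-q}\Big]=\sum_{|\beta|=n}\frac{[n]_q!}{\prod_a[\beta_a]_q!}\,x^\beta .
\end{equation}

For a plethystic expression $A$ not involving $X$, set
\[
\E[A]=\sum_{n\geq0}e_n[XA/M],\qquad K[A]=M\bPi\big(\E[A]-1\big).
\]
Then $\E[A+A']=\E[A]\E[A']$ and $\E[Y]=\sum_\alpha y^\alpha e_\alpha[X/M]$. By \eqref{eq:cauchy} and \eqref{eq:expansions},
\begin{equation}\label{eq:K}
K[Y]=\sum_{n\geq1}\nabla_*\Delta_{e_1}^{-1}e_n,\qquad
\sum_{n\geq1}\nabla_*e_n=\Delta_{e_1}K[Y]=\sum_{\alpha\neq0}y^\alpha\,\Xi e_\alpha .
\end{equation}
Replacing $X$ by $X+M/u$ multiplies $\E[A]$ by $\sum_ke_k[A]u^{-k}$, so \eqref{eq:D} gives
\begin{equation}\label{eq:DE}
D\,\E[A]=\E[A]\sum_{k\geq0}(-1)^ke_k[X]e_k[A].
\end{equation}

\begin{lemma}\label{lem:difference}
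For a single variable $z$, we have
\[
\sum_{m\geq1}\sum_\alpha(-z)^my^\alpha\,\Theta_{e_\alpha}\nabla e_m=\frac{K[Y-z]-K[Y-z+zM]}{M}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expansions}, $\bPi^{-1}\nabla e_m=(1-D)h_m[X/M]$. Moreover $\E[-z]=\sum_m(-z)^mh_m[X/M]$ and $(1-D)1=0$. The left-hand side is therefore $\bPi\big(\E[Y]\cdot(1-D)\E[-z]\big)$. Since $e_k[-z]=(-z)^k$, equation \eqref{eq:DE} gives
\[
D\,\E[-z]=\E[-z]\sum_kz^ke_k[X]=\E[-z+zM],
\]
and the statement follows.
\end{proof}

We now specialize to $t=1$. For $\kappa=(\kappa_0,\kappa_1,\dots)$ and $\beta=(\beta_1,\beta_2,\dots)$, both of sum $n$, define
\[
P(\kappa,\beta)=q^{\binom{\kappa_0}{2}}\frac{[n]_q!}{\prod_i[\kappa_i]_q!\prod_a[\beta_a]_q!},\qquad
N=\sum_{n\geq0}\sum_{|\kappa|=|\beta|=n}\frac{P(\kappa,\beta)}{(q-1)^n}\,y^\kappa x^\beta .
\]
The series $N$ involves an extra variable $y_0$, which is not part of $Y$. Setting $y_0=0$ gives
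\[
N_0[Y]\coloneqq\sum_{n\geq0}\frac{H_n[X]H_n[Y]}{(q-1)^n[n]_q!}.
\]

\begin{theorem}\label{thm:quotients}
The functions $\nabla_*e_n$ and $\Theta_{e_\alpha}\nabla e_m$ have no pole at $t=1$, and
\begin{align}
1+\sum_{n\geq1}\nabla_*e_n\big|_{t=1}&=\frac{N_0[qY]}{N_0[Y]},\label{eq:quot-sym}\\
1+\sum_{m\geq1}\sum_\alpha y_0^my^\alpha\,\Theta_{e_\alpha}\nabla e_m\big|_{t=1}&=\frac{N|_{y_0\to qy_0}}{N}.\label{eq:quot-theta}
\end{align}
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the local ring of rational functions in $q,t$ with no pole along $t=1$. The products in \eqref{eq:t=1} form a basis over $\Q(q)$, so the $\Ht_\mu$ form a basis over $\mathcal O$. Also $B_\mu$ is a unit of $\mathcal O$ for $\mu\neq\varnothing$. Hence $\nabla_*$, $\Delta_{e_1}$ and $\Delta_{e_1}^{-1}$ can be specialized to $t=1$ in each positive degree, and $K[Y]$ has coefficients in $\mathcal O$. By \eqref{eq:t=1}, at $t=1$ the operator $\nabla_*$ is the ring homomorphism $H_n\mapsto H_n[X]H_n[Y]$, and $\Delta_{e_1}$ is the derivation $H_n\mapsto[n]_qH_n$.

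Consider
\[
L[X]=\sum_{n\geq0}\frac{H_n[X]}{(q-1)^n[n]_q!}=\prod_a\prod_{j\geq0}\frac1{1+q^jx_a}.
\]
Then $L[qX]/L[X]=\sum_ne_n$. Applying the homomorphism $\nabla_*$ gives \eqref{eq:quot-sym}. Next, $(q-1)\Delta_{e_1}L=L[qX]-L[X]$, and so $(q-1)\Delta_{e_1}\log L=\sum_{n\geq1}e_n$. Together with \eqref{eq:K} this gives
\begin{equation}\label{eq:Klog}
K[Y]\big|_{t=1}=(q-1)\log N_0[Y].
\end{equation}

We now let $t\to1$ in Lemma~\ref{lem:difference}. Adding $zM$ to the alphabet adds $z^k(1-q^k)(1-t^k)$ to the power sum $p_k$, and $p_k^\perp=k\,\partial/\partial p_k$. Let $\partial=\sum_{k\geq1}z^k(1-q^k)p_k^\perp$, acting on $Y$; this is a derivation. By Taylor's formula, the right-hand side of the lemma has coefficients in $\mathcal O$, and its value at $t=1$ is
\begin{equation}\label{eq:derivative}
\frac{(\partial K)[Y-z]}{q-1}\bigg|_{t=1}=\frac{(\partial N_0)[Y-z]}{N_0[Y-z]} .
\end{equation}
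To evaluate it, use the generating function
\[
G[Y]=\sum_{n\geq0}\frac{H_n[Y]u^n}{(q;q)_n}=\exp\sum_{k\geq1}\frac{p_k[Y]u^k}{k(1-q^k)}.
\]
It satisfies $\partial G=\frac{zu}{1-zu}G$ and $G[Y-z]=(zu;q)_\infty G[Y]$. Therefore
\[
(\partial G)[Y-z]=zu\,(qzu;q)_\infty G[Y]=G[Y-qz]-G[Y-z].
\]
The same identity holds for each $H_n[Y]$, and hence for $N_0$. Thus \eqref{eq:derivative} equals $N_0[Y-qz]/N_0[Y-z]-1$. Finally, Euler's expansion of $(zu;q)_\infty$ gives
\[
H_n[Y-z]=\sum_mq^{\binom m2}\qbinom nm(-z)^mH_{n-m}[Y].
\]
So $N_0[Y-z]=N$ when $y_0=-z$, which proves \eqref{eq:quot-theta}.
\end{proof}

It remains to record how $h_j^\perp$ acts on $N$.

\begin{proposition}\label{prop:recursion}
Let $\beta\neq0$, let $j$ be its last nonzero entry, and let $\beta^-$ be obtained by replacing that entry with $0$. Then
\[
P(\kappa,\beta)=\sum_{\gamma}\frac{q^{c(\kappa,\gamma)}}{\prod_i[\gamma_i]_q!}\,P(\kappa-\gamma,\beta^-),
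\]
where the sum is over all $\gamma=(\gamma_0,\gamma_1,\dots)$ of sum $j$ with $0\leq\gamma_i\leq\kappa_i$, and
\[
c(\kappa,\gamma)=\sum_{i<i'}(\kappa_i-\gamma_i)\gamma_{i'}+(\kappa_0-\gamma_0)\gamma_0+\binom{\gamma_0}2 .
\]
The initial condition is $P(0,0)=1$.
\end{proposition}

\begin{proof}
We have $[n]_q!/\prod_a[\beta_a]_q!=\qbinom nj[n-j]_q!/\prod_a[\beta^-_a]_q!$, which expresses $h_j^\perp H_n=\qbinom njH_{n-j}$. Expand the $q$-binomial by the $q$-Vandermonde identity
\[
\qbinom nj=\sum_\gamma q^{\sum_{i<i'}(\kappa_i-\gamma_i)\gamma_{i'}}\prod_i\qbinom{\kappa_i}{\gamma_i},
\]
and use $\binom{\kappa_0}2-\binom{\kappa_0-\gamma_0}2=(\kappa_0-\gamma_0)\gamma_0+\binom{\gamma_0}2$.
\end{proof}

\section{Combinatorial expansion at \texorpdfstring{$t=1$}{t=1}}\label{sec:expansion}

We can now state our first main result.

\begin{theorem}\label{thm:main}
For every $m\geq1$ and every $\alpha$,
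\begin{equation}\label{eq:main-theta}
\Theta_{e_\alpha}\nabla e_m\big|_{t=1}=\sum_{T\in\TT(m,\alpha)}q^{\inv(T)}x^T .
\end{equation}
For every $\alpha\neq0$,
\begin{equation}\label{eq:main-sym}
\Xi e_\alpha\big|_{t=1}=\sum_{T\in\ST(\alpha)}q^{\inv(T)}x^T .
\end{equation}
In particular, conjectures \eqref{eq:tree-conj} and \eqref{eq:sym-conj} hold.
\end{theorem}

We first show that $N$ enumerates stocks, and then that the quotients in Theorem~\ref{thm:quotients} enumerate trees.

\subsection{Inserting the maximal label}

\begin{lemma}\label{lem:insertion}
The total weight of the stocks of content $(\kappa,\beta)$ is $P(\kappa,\beta)$.
\end{lemma}

\begin{proof}
The empty stock has weight $1$, so it suffices to check the recursion of Proposition~\ref{prop:recursion}. Let $a$ be the maximal label, which occurs $j$ times. A stock $d$ of content $(\kappa,\beta)$ arises in exactly one way from a stock $d^-$ of content $(\kappa-\gamma,\beta^-)$, by inserting $\gamma_i$ copies of $(i,a)$ for each $i$. Every label of $d^-$ is smaller than $a$, so the new compatible pairs are of three kinds:
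\begin{itemize}
\item a new member and an old member of strictly lower level, in $\sum_{i<i'}(\kappa_i-\gamma_i)\gamma_{i'}$ ways;
\item a new member and an old member, both of level $0$, in $(\kappa_0-\gamma_0)\gamma_0$ ways;
\item two new members of level $0$, in $\binom{\gamma_0}2$ ways.
\end{itemize}
Hence $\wt(d)=\wt(d^-)\,q^{c(\kappa,\gamma)}/\prod_i[\gamma_i]_q!$. The factor depends on $d^-$ only through its content, so summing over $d^-$ and $\gamma$ gives the recursion.
\end{proof}

\subsection{From stocks to trees}

Each coefficient in Theorem~\ref{thm:main} involves finitely many levels and labels. We may therefore fix bounds on both and work with a finite set of types. Take a variable $\zeta_\tau$ for each type, and put
\[
\mathcal N=\sum_d\frac{\wt(d)}{(q-1)^{|d|}}\prod_\tau\zeta_\tau^{d_\tau}.
\]
By Lemma~\ref{lem:insertion}, the substitution $\zeta_{(i,a)}=y_ix_a$ turns $\mathcal N$ into $N$. For a set $S$ of types, let $\sigma_S$ be the ring automorphism that multiplies $\zeta_\tau$ by $q$ for each $\tau\in S$.

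\begin{lemma}\label{lem:q-difference}
For every type $\tau$, we have $\sigma_{\{\tau\}}\mathcal N-\mathcal N=\zeta_\tau\,\sigma_{C(\tau)}\mathcal N$.
\end{lemma}

\begin{proof}
We compare the coefficients of the monomial of a stock $d$. Both vanish if $d_\tau=0$. Otherwise let $d'$ be $d$ with one copy of $\tau$ removed. Then
\[
\comp(d)=\comp(d')+\sum_{\tau'\in C(\tau)}d'_{\tau'},
\]
whether or not $\tau\in C(\tau)$. Since $q^{d_\tau}-1=(q-1)[d_\tau]_q$, the two coefficients agree.
\end{proof}

For a type or symbol $\rho$, let $R_\rho$ be the sum of $q^{\inv(T)}\prod_v\zeta_{\mathrm{type}(v)}$ over all tiered trees $T$ with root $\rho$. The product is over the non-root vertices $v$.

\begin{lemma}\label{lem:trees}
For every $\rho$, we have $R_\rho=\sigma_{C(\rho)}\mathcal N/\mathcal N$.
\end{lemma}

\begin{proof}
List $C(\rho)$ as $\tau_1\prec\dots\prec\tau_k$, and let $S_j=\{\tau_1,\dots,\tau_j\}$. For each $j$, the root has either no child of type $\tau_j$, or exactly one such child $v$. In the second case, the subtree at $v$ is an arbitrary tiered tree with root $\tau_j$. The inversions $(v,v')$ correspond to the non-root vertices $v'$ of this subtree whose type lies in $S_{j-1}$. Every inversion whose first vertex lies strictly below $v$ is an inversion of the subtree, and conversely. Therefore
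\begin{equation}\label{eq:tree-rec}
R_\rho=\prod_{j=1}^k\big(1+\zeta_{\tau_j}\,\sigma_{S_{j-1}}R_{\tau_j}\big).
\end{equation}
These equations determine all the series $R_\rho$, by induction on the degree.

Now let $R'_\rho=\sigma_{C(\rho)}\mathcal N/\mathcal N$. By Lemma~\ref{lem:q-difference}, $\sigma_{\{\tau\}}\mathcal N/\mathcal N=1+\zeta_\tau R'_\tau$. Since $\tau_j\notin S_{j-1}$, telescoping gives
\[
R'_\rho=\prod_{j=1}^k\frac{\sigma_{S_j}\mathcal N}{\sigma_{S_{j-1}}\mathcal N}
=\prod_{j=1}^k\big(1+\zeta_{\tau_j}\,\sigma_{S_{j-1}}R'_{\tau_j}\big).
\]
So the $R'_\rho$ also satisfy \eqref{eq:tree-rec}, and $R'_\rho=R_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute $\zeta_{(i,a)}=y_ix_a$ in Lemma~\ref{lem:trees}.

For $\rho=\circ$, the automorphism $\sigma_{C(\rho)}$ becomes $y_0\mapsto qy_0$. So $R_\circ$ becomes the right-hand side of \eqref{eq:quot-theta}, and the coefficient of $y_0^my^\alpha$ gives \eqref{eq:main-theta}.

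For $\rho=\ast$, also set $y_0=0$. Then $R_\ast$ becomes $N_0[qY]/N_0[Y]$. By \eqref{eq:quot-sym} and \eqref{eq:K}, the coefficient of $y^\alpha$ gives \eqref{eq:main-sym}.
\end{proof}

\section{The super nabla operator at \texorpdfstring{$t=0$}{t=0}}\label{sec:t0}

Our second main result rules out a $t$-statistic in \eqref{eq:main-sym}.

\begin{theorem}\label{thm:negative}
For every $n\geq12$, the coefficient of
\[
x_1^{n-8}x_2^4x_3^4\ y_1^4y_2^4y_3^4\,y_4y_5\cdots y_{n-9}
\]
in $\nabla_*e_n|_{t=0}$ is $-q+O(q^2)$. Consequently $\nabla_*e_n$ is neither monomial positive nor Schur positive over $\N[q,t]$.
\end{theorem}

For $n=12$ the product $y_4\cdots y_{n-9}$ is empty.

\subsection{The first order in \texorpdfstring{$q$}{q}}

In this section $t=0$. We have $w_\mu(q,0)\neq0$, so \eqref{eq:cauchy} can be specialized term by term. Its left-hand side remains a nondegenerate kernel, so the $\Ht_\mu(q,0)$ form a basis over $\Q(q)$. The eigenvalues we need now depend only on the first part $\mu_1$:
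\[
D\Ht_\mu=q^{\mu_1}\Ht_\mu,\qquad M\Delta_{e_1}\bPi\,\Ht_\mu=(q;q)_{\mu_1}\Ht_\mu .
\]

\begin{lemma}\label{lem:series}
At $t=0$, in each positive degree,
\[
(1-D)\bPi=M\Delta_{e_1}\bPi=(q;q)_\infty\sum_{r\geq0}\frac{q^r}{(q;q)_r}D^r ,
\]
and the series converges $q$-adically.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the matrix of $D$ in the Schur basis has entries in $\Q[q]$, which gives convergence. By Euler's identity, the series multiplies $\Ht_\mu$ by $(q;q)_\infty/(q^{\mu_1+1};q)_\infty=(q;q)_{\mu_1}$.
\end{proof}

\begin{proposition}\label{prop:first-order}
We have
\[
1+\sum_{n\geq1}\nabla_*e_n\big|_{t=0}
=\prod_{a,i}(1+x_ay_i)\Big(1+q\sum_{k\geq2}(-1)^ke_k[X]e_k[Y]\Big)+O(q^2).
\]
\end{proposition}

\begin{proof}
The series in Lemma~\ref{lem:series} fixes the constant $1$. So by \eqref{eq:K}, the left-hand side is that series applied to $\E[Y]$. Modulo $q^2$, the series equals $1-q+qD$. Put $\E_0=\prod_{a,i}(1+x_ay_i)$. Then
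\[
\E[Y]=\prod_{a,i}\prod_{j\geq0}(1+q^jx_ay_i)=\E_0\big(1+q\,e_1[X]e_1[Y]\big)+O(q^2).
\]
By \eqref{eq:DE}, the left-hand side is congruent modulo $q^2$ to
\[
\E_0\Big(1-q+q\,e_1[X]e_1[Y]+q\sum_{k\geq0}(-1)^ke_k[X]e_k[Y]\Big).
\]
The terms $k=0$ and $k=1$ cancel the two terms that precede the sum.
\end{proof}

\begin{example}
In degree $3$, the coefficient of $q$ in Proposition~\ref{prop:first-order} is
\[
s_{21}[X]s_{21}[Y]+s_{111}[X]s_{21}[Y]+s_{21}[X]s_{111}[Y].
\]
Pairing with $s_{111}[Y]$ gives $s_{21}$, which is the coefficient of $q^1t^0$ in $\nabla e_3$, as it should be.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Set $x_a=0$ for $a>3$ in Proposition~\ref{prop:first-order}. Each $y_i$ then has degree at most $3$ in $\E_0$, so our monomial does not appear at order $q^0$.

At order $q^1$, the factor $e_k[Y]$ must supply each of $y_1,y_2,y_3$, while $e_k[X]$ vanishes for $k>3$. So $k=3$, and this factor contributes $-x_1x_2x_3\,y_1y_2y_3$. We are left with the coefficient of
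\[
x_1^{n-9}x_2^3x_3^3\ y_1^3y_2^3y_3^3\,y_4\cdots y_{n-9}
\]
in $\E_0$. All nine terms $x_ay_i$ with $a,i\leq3$ must be chosen. They use up $x_2$ and $x_3$, so each remaining $y_i$ is paired with $x_1$. This coefficient is therefore $1$.

A polynomial in $\N[q,t]$ cannot specialize to $-q+O(q^2)$, and Schur positivity implies monomial positivity.
\end{proof}

\begin{corollary}\label{cor:no-statistic}
There is no function $\mathsf{stat}\colon\ST(4,4,4)\to\N$ such that
\[
\Xi e_{(4,4,4)}=\sum_{T\in\ST(4,4,4)}q^{\inv(T)}t^{\mathsf{stat}(T)}x^T .
\]
Moreover, for all $k\geq1$ and $n\geq12$, the iterate $\nabla_*^ke_n$, a function of $k+1$ alphabets, is not monomial positive.
\end{corollary}

\begin{proof}
The first claim is the case $n=12$ of Theorem~\ref{thm:negative}. For the second, specialize $k-1$ of the new alphabets to $1$. Since $\Ht_\mu[1]=1$, this recovers $\nabla_*e_n$.
\end{proof}

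\subsection{The Schur expansion}

We now explain why the obstruction is invisible in small degrees. At $q=t=0$, the operator $D$ becomes
\[
\mathsf S=\sum_{k\geq0}(-1)^ke_kh_k^\perp .
\]

\begin{lemma}\label{lem:bernstein}
Let $\lambda$ be a partition whose Durfee square has side $s\geq1$. If $\lambda_{s+1}<s$, then $\mathsf Ss_\lambda=0$. If $\lambda_{s+1}=s$, then
\[
\mathsf Ss_\lambda=(-1)^ss_{\lambda^\uparrow},\qquad\lambda^\uparrow=(\lambda_1+1,\dots,\lambda_s+1,\lambda_{s+2},\lambda_{s+3},\dots).
\]
\end{lemma}

\begin{proof}
The operator $\omega\mathsf S\omega=\sum_k(-1)^kh_ke_k^\perp$ is Bernstein's operator $s_\nu\mapsto s_{(0,\nu)}$ \cite[I.5, Example~29]{Mac}. Take $\nu=\lambda'$. Moving the entry $0$ past $s$ parts in the Jacobi--Trudi determinant gives
\[
s_{(0,\nu)}=(-1)^ss_{(\nu_1-1,\dots,\nu_s-1,\,s,\,\nu_{s+1},\dots)}.
\]
This vanishes if $\nu_s=s$. If $\nu_s>s$, the index is the partition conjugate to $\lambda^\uparrow$.
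\end{proof}

\begin{proposition}\label{prop:schur}
The coefficient of $q$ in $\nabla_*e_n|_{t=0}$ is
\[
\sum_{\lambda\vdash n}\big((e_1e_1^\perp-1+\mathsf S)s_\lambda\big)[X]\,s_{\lambda'}[Y].
\]
It is Schur positive if and only if $n\leq11$.
\end{proposition}

\begin{proof}
The formula follows from the proof of Proposition~\ref{prop:first-order}, because $\E_0=\sum_\lambda s_\lambda[X]s_{\lambda'}[Y]$ and $e_1[Y]\E_0=e_1^\perp\E_0$.

If $\mathsf Ss_\lambda\neq0$, then $n\geq s(s+1)$, so $n\leq11$ forces $s\leq2$. For $s=2$ the sign in Lemma~\ref{lem:bernstein} is positive. For $s=1$, the shape $\lambda^\uparrow$ is obtained from $\lambda$ by moving one cell, so $e_1e_1^\perp s_\lambda$ contains $s_{\lambda^\uparrow}$. In all cases it also contains $s_\lambda$. Hence all negative terms cancel. The converse follows from Theorem~\ref{thm:negative}.
\end{proof}

The same shapes restrict any $t$-refinement of \eqref{eq:tree-conj}.

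\begin{corollary}
The coefficient of $s_{444}$ in $\Theta_{e_4}\Theta_{e_4}\Theta_{e_3}e_1\big|_{t=0}$ is $-1+O(q)$.
\end{corollary}

\begin{proof}
In positive degree, the determinant $\prod_\mu(1-q^{\mu_1})$ of $1-D$ is a unit of $\Q[[q]]$, and $\mathsf S$ is nilpotent. Lemma~\ref{lem:series} then gives $\bPi\equiv(1-D)^{-1}\equiv\sum_r\mathsf S^r$ modulo $q$. So our function is congruent to $\sum_r\mathsf S^r(e_4e_4e_3e_1)$.

By Lemma~\ref{lem:bernstein}, the only shape sent to $(4,4,4)$ is $(3,3,3,3)$, with sign $-1$, and no shape is sent to $(3,3,3,3)$. The coefficient is thus the difference of Kostka numbers $K_{3333,4431}-K_{444,4431}=0-1$.
\end{proof}

We do not know whether $\Theta_{e_\alpha}\nabla e_m$ is always monomial positive when $\alpha$ has three or more nonzero parts. The existence of a second statistic in \eqref{eq:main-theta}, as opposed to \eqref{eq:main-sym}, thus remains open.

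\section{Special cases}\label{sec:special}

\subsection{Two tiers and Smirnov words}

The function $\Theta_{e_k}\Theta_{e_l}\nabla e_m$ is a polynomial in $q,t$ \cite{BGLQZ}. It is symmetric in $q$ and $t$, because $\Ht_\mu(q,t)=\Ht_{\mu'}(t,q)$. Its values at $(q,t)=(0,1)$ and $(1,0)$ therefore agree, and we may compare Theorem~\ref{thm:main} with the main theorem of \cite{INV}.

\begin{corollary}
For each multiset of labels, the trees in $\TT(m,(k,l))$ without inversions are equinumerous with the segmented Smirnov words having $m$ blocks, $k$ ascents and $l$ descents.
\end{corollary}

In the same way, by \cite{DIIP}, the statistic $\inv$ on $\TT(m,(k,l))$ is equidistributed with the area on labelled Dyck paths of size $m+k+l$ with $k$ decorated rises and $l$ decorated valleys.

\subsection{The case \texorpdfstring{$q=0$}{q=0}}

At $q=0$ we have $H_n=h_n$. Equations \eqref{eq:quot-sym} and \eqref{eq:main-sym} then give
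\[
\sum_\alpha y^\alpha\sum_{\substack{T\in\ST(\alpha)\\ \inv(T)=0}}x^T=\Big(\sum_{n\geq0}(-1)^nh_n[X]h_n[Y]\Big)^{-1}.
\]
This is the case of \eqref{eq:sym-conj} proved bijectively in \cite{IR2}. Its multilinear part counts pairs of permutations with no common ascent \cite{CSV}.

\subsection{The punctual Hilbert scheme}

Let $Z_n$ be the punctual Hilbert scheme of the plane, and let $\mathcal P$ be the Procesi bundle. For an equivariant bundle $V$ with fibre characters $V_\mu$, Haiman's localization formula \cite[Section~3]{Hai} reads
\[
\chi(Z_n,V)=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu T_\mu}{w_\mu}V_\mu .
\]
Since $\Ht_\mu(1/q,1/t)=\omega\Ht_\mu/T_\mu$, the Frobenius series of $\chi(Z_n,\mathcal P\otimes\mathcal P^*)$ is $\nabla_*e_n$, with $\omega$ applied to $Y$. Theorem~\ref{thm:negative} therefore shows that $\mathcal P\otimes\mathcal P^*$ has nonzero odd cohomology on $Z_n$ for every $n\geq12$. By contrast, $\mathcal P$ itself has no higher cohomology on $Z_n$ \cite{Hai}.

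\begin{thebibliography}{99}

\bibitem{BGLQZ} H.~Bai, F.~Gu, Z.~Lin, D.~Qiu and M.~Zhang, \emph{A proof of the Theta conjecture}, arXiv:2611.12451.

\bibitem{BHIR} F.~Bergeron, J.~Haglund, A.~Iraci and M.~Romero, \emph{The super nabla operator}, arXiv:2303.00560.

\bibitem{CSV} L.~Carlitz, R.~Scoville and T.~Vaughan, \emph{Enumeration of pairs of permutations}, Discrete Math. 14 (1976).

\bibitem{CM} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).

\bibitem{DIIP} M.~D'Adderio, G.~Interdonato, A.~Iraci and R.~Pagaria, \emph{Leaving the Hall: explicit formulas for Negut operators}, arXiv:2608.14836.

\bibitem{DILRV} M.~D'Adderio, A.~Iraci, Y.~Le~Borgne, M.~Romero and A.~Vanden~Wyngaerd, \emph{Tiered trees and Theta operators}, Int. Math. Res. Not. (2023).

\bibitem{DIV} M.~D'Adderio, A.~Iraci and A.~Vanden~Wyngaerd, \emph{Theta operators, refined Delta conjectures, and coinvariants}, Adv. Math. 376 (2021).

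\bibitem{DGGS} W.~Dugan, S.~Glennon, P.~E.~Gunnells and E.~Steingr\'imsson, \emph{Tiered trees, weights, and $q$-Eulerian numbers}, J. Combin. Theory Ser. A 164 (2019).

\bibitem{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).

\bibitem{GH} A.~M.~Garsia and M.~Haiman, \emph{A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion}, J. Algebraic Combin. 5 (1996).

\bibitem{GHT} A.~M.~Garsia, M.~Haiman and G.~Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. 42 (1999).

\bibitem{GW} I.~Gessel and D.-L.~Wang, \emph{Depth-first search as a combinatorial correspondence}, J. Combin. Theory Ser. A 26 (1979).

\bibitem{Hag} J.~Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal harmonics}, University Lecture Series 41, AMS, 2008.

\bibitem{Hai} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

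\bibitem{II} G.~Interdonato and A.~Iraci, \emph{The Theta Conjecture}, arXiv:2609.17744.

\bibitem{INV} A.~Iraci, P.~Nadeau and A.~Vanden~Wyngaerd, \emph{Smirnov words and the Delta Conjectures}, arXiv:2312.03956.

\bibitem{IR1} A.~Iraci and M.~Romero, \emph{Delta and Theta operator expansions}, arXiv:2203.10342.

\bibitem{IR2} A.~Iraci and M.~Romero, \emph{A proof of the Symmetric Theta Conjecture when $q=0$}, preprint (2024).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MR} C.~L.~Mallows and J.~Riordan, \emph{The inversion enumerator for labeled trees}, Bull. Amer. Math. Soc. 74 (1968).

\bibitem{Rei} M.~Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory 8 (2005).

\end{thebibliography}

\end{document}
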